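\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{term}{Terminology}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\pid}{(*)}
\newcommand{\pc}{(\star_c)}
\newcommand{\ps}{(\star_s^+)}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}
\newenvironment{principle}[1]
 {\begin{list}{#1}{\setlength{\leftmargin}{5em}\setlength{\labelwidth}{4.3em}%
  \setlength{\labelsep}{.7em}}\item}{\end{list}}

\title[$P$-ideal dichotomies, CH and nonspecial trees]
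{The $P$-ideal dichotomy and its club version\\ with CH and a nonspecial Aronszajn tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35; Secondary 03E05, 03E50, 03E55}
\keywords{$P$-ideal dichotomy, continuum hypothesis, almost Suslin tree, iterated forcing}

\begin{document}

\begin{abstract}
We show that the $P$-ideal dichotomy is consistent with $\GCH$ and the existence of an Aronszajn tree with no stationary antichain. In the same model the club version of the dichotomy holds at every ordinal of cofinality greater than $\omega_1$. This range is exact, since at cofinality $\omega_1$ the club version makes all Aronszajn trees special. In a second model, which still has a nonspecial Aronszajn tree, the club version also holds on a dense family of stationary subsets of $\omega_1$. This answers a question of Hirschorn.
\end{abstract}

\maketitle
\tableofcontents

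\section{Introduction}

A combinatorial principle is usually valued for the $\Pi_2$ statements over $(H_{\aleph_2},\in,\mathrm{NS})$ that it implies. Its limits are shown by the $\Sigma_2$ statements that survive it. Two of these have served as tests since the early work on Suslin's problem: the continuum hypothesis, and the existence of a nonspecial Aronszajn tree. Passing either test calls for an iteration theorem, and passing both calls for two iteration theorems that can be used together. Here we determine how much of the $P$-ideal dichotomy and of its club version passes both.

\begin{term}
A \emph{$P$-ideal} on an ordinal $\theta$ is an ideal $\I$ of countable subsets of $\theta$ that contains the finite sets and is $\sigma$-directed under $\subseteq^*$, inclusion modulo finite. A set is \emph{locally in} $\I$ if all of its countable subsets belong to $\I$. It is \emph{orthogonal} to $\I$ if it meets each member of $\I$ in a finite set.
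\end{term}

The $P$-ideal dichotomy is due to Abraham and Todor\v cevi\'c \cite{AT} for $\theta=\omega_1$, where we denote it by $\pid_{\omega_1}$, and to Todor\v cevi\'c \cite{Tod} in general.

\begin{principle}{$\pid$}
For every $P$-ideal $\I$ on an ordinal $\theta$, either
\begin{enumerate}[label=(\arabic*)]
\item some uncountable subset of $\theta$ is locally in $\I$, or
\item $\theta$ is a countable union of sets orthogonal to $\I$.
\end{enumerate}
\end{principle}

\noindent The club version is due to Eisworth. We state it relative to a stationary subset $S$ of an ordinal $\theta$ of uncountable cofinality, and write $\pc_\theta$ for the case $S=\theta$.

\begin{principle}{$\pc(S)$}
For every $P$-ideal $\I$ on $\theta$, either
\begin{enumerate}[label=(\arabic*)]
\item some uncountable relatively closed subset of $S$ is locally in $\I$, or
\item some stationary subset of $S$ is orthogonal to $\I$.
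\end{enumerate}
\end{principle}

\noindent Hirschorn proved that $\pc_{\omega_1}$ is consistent with $\CH$ \cite{Hir09}, but also that it makes every Aronszajn tree special \cite{HirR}. In \cite{Hir07} he introduced the following weakening, written there with an eight-pointed star.

\begin{principle}{$\ps$}
Every ordinal $\theta$ of uncountable cofinality carries a maximal antichain $\mathcal A$ of stationary sets such that for every $P$-ideal $\I$ on $\theta$, either
\begin{enumerate}[label=(\arabic*)]
\item each $S\in\mathcal A$ has an uncountable relatively closed subset locally in $\I$, or
\item some stationary subset of $\theta$ is orthogonal to $\I$.
\end{enumerate}
\end{principle}

\noindent In \cite{Hir07} these principles are stated for arbitrary $\sigma$-directed families. Lemma~\ref{families} shows that our results hold in that form too.

\subsection{Description of results}

The main theorem of \cite{Hir07} says that $\pid$ and $\CH$ are consistent with the existence of a nonspecial Aronszajn tree, relative to a supercompact cardinal, and relative to $\ZFC$ if only $\pid_{\omega_1}$ is wanted.

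A much stronger failure of specialness is to be \emph{almost Suslin}, that is, to be Aronszajn and have no antichain meeting stationarily many levels. Schlindwein obtained such a tree together with Suslin's hypothesis \cite{Sch93}, and later also with $\CH$ \cite{Sch03}. Krueger \cite{Kru}, and Kuzeljevi\'c and Todor\v cevi\'c \cite{KT}, obtained one together with $\pid$. Krueger's axiom $\mathrm{PFA}(T^*)$, which is studied further in \cite{MP}, refutes $\CH$. We know of no earlier model of $\pid$ and $\CH$ with an almost Suslin tree. Our first theorem gives one, and adds the club dichotomy.

\begin{thm}\label{A}
Relative to a supercompact cardinal, the following are jointly consistent\textup:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\GCH$ and $\pid$\textup;
\item $\pc(S)$ for every stationary subset $S$ of every ordinal of cofinality greater than $\omega_1$\textup;
\item there is an almost Suslin tree.
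\end{enumerate}
\end{thm}

Hirschorn also showed that the restrictions of $\ps$ and $\pid$ to $\omega_1$ are consistent with $\CH$ and a nonspecial Aronszajn tree. The last question of \cite[\S4]{Hir07} asks whether the same is true of the unrestricted principles. We give a positive answer in a stronger form. Say that a tree is \emph{special on} $S\subseteq\omega_1$ if its restriction to the levels in $S\cap C$ is special for some club $C$.

\begin{thm}\label{B}
Relative to a supercompact cardinal, clauses \textup{(a)} and \textup{(b)} of Theorem~\ref{A} are consistent with $\ps$ and the existence of a nonspecial Aronszajn tree $T$. In this model, for stationary $S\subseteq\omega_1$, the principle $\pc(S)$ holds if and only if $T$ is special on $S$.
\end{thm}

The part of Theorem~\ref{A} that concerns $\omega_1$ needs no large cardinals.

\begin{thm}\label{C}
Relative to $\ZFC$, the conjunction of $\GCH$ and $\pid_{\omega_1}$ is consistent with the existence of an almost Suslin tree.
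\end{thm}

These results are sharp in the following senses (Section~\ref{sharp}). Clause (b) cannot be extended to any ordinal of cofinality $\omega_1$. The principle $\pc(S)$ can hold at $\omega_1$ only where all Aronszajn trees are special, so Theorems~\ref{A} and~\ref{B} cannot be merged. Finally, under $\pid$ every Aronszajn tree is special when restricted to some uncountable set of levels, so ``stationary'' cannot be relaxed to ``uncountable'' in clause (c).

The usual way to avoid adding reals requires conditions that are generic for countable towers of models, and this meets two obstacles. First, the poset for clause (b) is in general not $\omega$-proper. We ask only for semigenericity below the top of the tower, and use the supercompact cardinal to end-extend a whole tower until its supremum falls into a given member of the ideal. Second, the posets that destroy stationary antichains are not proper. They can be handled only over models that see the tree as almost Suslin, and this must be kept true at the limit levels of a tower. We isolate a property of towers, called soundness, that ensures this and is preserved by the iteration.

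\subsection{Credits}

The poset of Section~\ref{poset} is Hirschorn's form \cite{Hir07} of the posets in \cite{AT,Tod}. Lemma~\ref{admit}, the use of an extra side condition to keep a node out of an antichain, and the diagonalization of countably many strategies are adapted from \cite[\S\S2--3]{Hir07}. Good models go back to Shelah \cite[Ch.~IX]{She}; see also \cite{Sch94,Kru}. Destroying stationary antichains by shooting clubs is Schlindwein's idea \cite{Sch93}. Semigenericity for towers, the pattern of the proof that no reals are added, the argument with isomorphic models, and the end-extension of single models by large cardinals are Shelah's \cite[Chs.~V, VIII, X, XII]{She}; for the second of these we follow the exposition in \cite{Abr}. The new ingredients are sound towers, their preservation, and their end-extension.

\section{Prerequisites}

\subsection{Terminology}

We write $q\le p$ when $q$ extends $p$. Throughout, the ground model $V$ satisfies $\CH$, and $T\in V$ is a Suslin tree with underlying set $\omega_1$ in which every node has a \emph{twin}, a different node with the same predecessors. The successor levels of any normal Suslin tree form such a tree. If $T$ acquires a cofinal branch, then the twins of the nodes on the branch form an antichain that meets every level.

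We work in $V$ and its generic extensions. Fix a regular cardinal $\chi$ such that the power sets of all posets under consideration lie in $H_\chi$. Let $\Hh$ be the structure $(H_\chi,\in,V\cap H_\chi)$ of the current universe. Because of the predicate, the $\Hh$ of an intermediate extension $V[G]$ is definable from $G$ in the $\Hh$ of any later one.

A \emph{model} is a countable $N\prec\Hh$ containing $T$ and the generic filter that produced the current universe. Put $\delta_N=N\cap\omega_1$. If $P\in N$ and $G\subseteq P$ is generic, then $N[G]$ is a model in the extension, whether or not $G$ is $N$-generic.

\begin{defn}
A model $N$ is \emph{good} if for every $A\subseteq T$ in $N$, each node in $A\cap T_{\delta_N}$ has a predecessor in $A$. Let $\J$ be the $\sigma$-ideal on $\omega_1$ generated by the nonstationary sets and the sets $\hgt[A]$, where $A$ is an antichain of $T$.
\end{defn}

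If $N$ is good and $S\in\J\cap N$, then $\delta_N\notin S$.

We use standard facts on countable support iterations \cite{Bau,Abr}. In particular, if $P_{\gamma_0}$ is proper, then in $V[G_{\gamma_0}]$ the quotient $P_\gamma/G_{\gamma_0}$ is equivalent to the countable support iteration of the remaining iterands. Also, suppose that $\gamma_0<\gamma_1<\cdots$, that $q_n\in P_{\gamma_n}$ and $q_{n+1}\res\gamma_n=q_n$, and that $\dot p$ names a condition with support below $\sup_n\gamma_n$. If $q_n$ forces $\dot p\res\gamma_n\in G_{\gamma_n}$ for all large $n$, then $\bigcup_nq_n$ forces $\dot p$ into the generic filter.

\subsection{Combinatorics}

Let $\I$ be a $P$-ideal on $\theta$. \emph{Cofinal} subsets of $\I$ are understood with respect to $\subseteq^*$. The noncofinal subsets form a $\sigma$-ideal. We say that $X\subseteq\I$ \emph{admits} $x$ if $\{a\in X:x\subseteq a\}$ is cofinal. Then $X$ admits every subset of $x$.

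\begin{lem}\label{admit}
Suppose that $X$ admits $x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x\subseteq y\in\I$, then $X$ admits a cofinite subset of $y$ containing $x$.
\item $B(X,x)=\{\alpha<\theta:X\text{ does not admit }x\cup\{\alpha\}\}$ is orthogonal to $\I$.
\end{enumerate}
\end{lem}

\begin{proof}
The cofinal set $\{a\in X:x\subseteq a,\ y\subseteq^*a\}$ is the union of the sets $\{a\in X:y\setminus F\subseteq a\}$ for finite $F\subseteq y\setminus x$, so one of these is cofinal. For (b), apply (a) to $x\cup b$, where $b\in\I$ is infinite, to see that $b\not\subseteq B(X,x)$.
\end{proof}

The next ideal comes from \cite{AT}. For an Aronszajn tree $U$ and nodes $u_\alpha\in U_\alpha$ ($\alpha<\omega_1$), let $\I(\vec u)$ consist of the countable $a\subseteq\omega_1$ such that every node has only finitely many predecessors in $\{u_\alpha:\alpha\in a\}$.

\begin{lem}\label{tree}
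$\I(\vec u)$ is a $P$-ideal, and all sets orthogonal to it are countable. If $C$ is locally in $\I(\vec u)$, then $\{u_\alpha:\alpha\in C\}$ is a countable union of antichains.
\end{lem}

\begin{proof}
Given $a_n\in\I(\vec u)$ contained in $\beta<\omega_1$, list the nodes of height at most $\beta$ as $w_0,w_1,\dots$. Remove from $a_n$ the finitely many $\alpha$ with $u_\alpha$ below one of $w_0,\dots,w_n$. The union of what remains is in $\I(\vec u)$. The second claim holds because every uncountable subset of $U$ contains an infinite antichain. For the last, sort the nodes by the finite number of their predecessors in the set.
\end{proof}

\begin{lem}\label{regular}
If $h\colon\cf\theta\to\theta$ is increasing, continuous and cofinal, and $S\subseteq\theta$ is stationary, then $\pc(S)$ is equivalent to $\pc(h^{-1}[S])$.
\end{lem}

\begin{proof}
In one direction pull the ideal back along $h$. In the other, use the ideal generated by the finite sets and the images of the members of the given ideal. A set locally in it is almost contained in the range of $h$, which is a club.
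\end{proof}

\begin{lem}\label{families}
Let $\mathcal H$ be a $\sigma$-directed family of countable subsets of $\theta$, let ${\downarrow}\mathcal H$ be its closure under subsets, and let $\I$ be the $P$-ideal generated by $\mathcal H$ and the finite sets.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $C$ has order type $\omega_1$ and is locally in $\I$, then a final segment of $C$ is locally in ${\downarrow}\mathcal H$.
\item If $\pc(S\cap D)$ holds for every club $D$, and no stationary subset of $S$ is orthogonal to $\I$, then an uncountable relatively closed subset of $S$ is locally in ${\downarrow}\mathcal H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For each limit $\nu<\omega_1$, the first $\nu$ elements of $C$ lie in a member of $\mathcal H$, with finitely many exceptions. Press down on a bound for the exceptions.

(b) By Lemma~\ref{admit}, some club $D$ misses $S\cap B(\mathcal H,\emptyset)$. Take $C$ to be the first $\omega_1$ elements of a set given by $\pc(S\cap D)$, and let $\sigma=\sup C$. If $\sigma\notin S$, use (a). If $\sigma\in S$, then $\sigma\in D$, so $\{a\in\mathcal H:\sigma\in a\}$ is cofinal in $\I$. Apply (a) to this family and add $\sigma$ to the final segment.
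\end{proof}

\section{General results}

\subsection{Sound towers}

\begin{defn}
A \emph{tower} of length $\alpha<\omega_1$ is a sequence $\tau=\langle\tau_\xi:\xi\le\alpha\rangle$ of pairs $\tau_\xi=(N_\xi,e_\xi)$ such that the $N_\xi$ form a continuous increasing chain of models, and the initial segment $\tau_{\le\xi}$ belongs to $N_{\xi+1}$ for each $\xi<\alpha$. We call $e_\xi\in H_\chi$ a \emph{label} and $N_\alpha$ the \emph{top}, and write $\delta_\xi$ for $\delta_{N_\xi}$. For $-1\le\xi<\zeta\le\alpha$, the interval $\tau_{(\xi,\zeta]}$ is also regarded as a tower.
\end{defn}

Labels serve to remember a tower after its models have been enlarged.

\begin{defn}
Let $\beta\le\alpha$ be a limit ordinal. A sequence $\langle A_\zeta\rangle$ indexed by a final segment of $\beta$ is \emph{uniform} at $\beta$ if
\[A_\zeta=\Phi(a,\tau_{\le\zeta})\]
for some $a\in N_\beta$ and some function $\Phi$ definable in $\Hh$ without parameters. For $t\in T_{\delta_\beta}$ and $A\subseteq T$, we say that $\zeta<\beta$ \emph{settles} $(t,A)$ if either $t\notin A$, or $t$ has a predecessor in $A$ of height less than $\delta_{\zeta+1}$.

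The tower is \emph{sound} if $N_\xi$ is good for every nonlimit $\xi$, and for every limit $\beta\le\alpha$, every $t\in T_{\delta_\beta}$ and every sequence $\langle A_\zeta\rangle$ of subsets of $T$ that is uniform at $\beta$, cofinally many $\zeta<\beta$ settle $(t,A_\zeta)$.
\end{defn}

Note that $A_\zeta\in N_{\zeta+1}$ as soon as $a\in N_{\zeta+1}$. We consider only such $\zeta$, and identify sequences that agree on a final segment. There are then countably many uniform sequences.

\begin{lem}\label{basic}
\begin{enumerate}[label=\textup{(\alph*)}]
\item In $V$ every tower is sound.
\item Every model in a sound tower is good.
\item For $\xi<\alpha$, the tower $\tau$ is sound if and only if $\tau_{\le\xi}$ and $\tau_{(\xi,\alpha]}$ are sound.
\item Among towers, soundness is defined in $\Hh$ by a single formula.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In $V$ the minimal elements of a set $A\subseteq T$ form a countable set, so they belong to every model containing $A$. (b) Constant sequences are uniform. (c) The segment $\tau_{\le\xi}$ can be absorbed into the parameter $a$. (d) By elementarity $A_\zeta$ can be computed in $N_{\zeta+1}$, and satisfaction in set structures is definable.
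\end{proof}

Soundness is also unaffected by a change of labels, provided that the old and new levels are computed from each other by definable functions with parameters in $N_0$.

\begin{defn}
Let $P\in N_0$ and let $G\subseteq P$ be generic. Then $\tau[G]$ is the tower with levels $(N_\xi[G],\tau_\xi)$. We say that $G$ \emph{preserves} $\tau$ if $\tau[G]$ is sound and $\delta_{N_\xi[G]}=\delta_\xi$ for all $\xi$. A condition preserves $\tau$ if it forces this.

The poset $P$ is \emph{tower proper} if there is a \emph{witness} $a\in H_\chi$ such that for every sound tower $\tau$ with $P,a\in N_0$, every $p\in P\cap N_0$ has an extension that preserves $\tau$ and is generic for the top of $\tau$.

A tower $\tau'$ with models $K_\xi$ \emph{refines} $\tau$ if it has the same length and, for all $\xi$, we have $N_\xi\subseteq K_\xi$ and $\delta_{K_\xi}=\delta_\xi$, and the $\xi$th label of $\tau'$ is a pair with first coordinate $\tau_\xi$.
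\end{defn}

By Lemma~\ref{basic}(d), ``$p$ preserves $\tau$'' is expressed in $\Hh$ by one formula. Hence if $p$ has an extension preserving $\tau_{\le\zeta}$, it has one in $N_{\zeta+1}$. We use this constantly. The remark on labels shows that in a two-step iteration $\tau[G][H]$ is sound exactly when $\tau[G*H]$ is. Since $\tau$ can be read from the labels of $\tau[G]$, a sequence uniform for $\tau$ is uniform for $\tau[G]$.

\begin{lem}\label{refine}
If $\tau'$ refines $\tau$ and $G$ preserves $\tau'$, then $G$ preserves $\tau$.
\end{lem}

\begin{proof}
We have $N_\xi[G]\subseteq K_\xi[G]$, and both models meet $\omega_1$ in $\delta_\xi$. So the first is good. Moreover $\tau[G]_{\le\zeta}$ is definable from $\tau'[G]_{\le\zeta}$ and $G$, so every sequence uniform for $\tau[G]$ is uniform for $\tau'[G]$.
\end{proof}

A \emph{task} for a single model $N$ is a pair $(t,\dot A)$, where $t\in T_{\delta_N}$ and $\dot A\in N$ names a subset of $T$. It is \emph{done} if $t\notin\dot A$ or $t$ has a predecessor in $\dot A$. If $G$ is $N$-generic and all tasks are done, then $N[G]$ is good.

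A \emph{task} for a tower of limit length $\alpha$ is a pair $(t,\langle\dot A_\zeta\rangle)$, where $t\in T_{\delta_\alpha}$ and $\langle\dot A_\zeta\rangle$ is a sequence of names for subsets of $T$, uniform at $\alpha$. A sequence $\Phi(\dot a^G,\tau[G]_{\le\zeta})$ of subsets of $T$ is the interpretation of the uniform sequence of names
\[\dot A_\zeta=\bigl\{(\check u,r):u\in T\text{ and }r\Vdash\check u\in\Phi(\dot a,\tau[\dot G]_{\le\zeta})\bigr\}.\]
So $G$ preserves $\tau$ provided that it preserves each $\tau_{\le\zeta}$ with $\zeta<\alpha$, and each of the countably many tasks is settled at cofinally many $\zeta$.

\begin{lem}\label{settle}
Let $\tau$ be a sound tower of limit length $\alpha$, with $P\in N_0$ and $p\in P\cap N_0$. Suppose that for each $\zeta<\alpha$ some extension of $p$ preserves $\tau_{\le\zeta}$. Given a task, there are arbitrarily large $\zeta<\alpha$ for which some $r\le p$ in $N_{\zeta+1}$ preserves $\tau_{\le\zeta}$ and forces that $\zeta$ settles the task.
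\end{lem}

\begin{proof}
Let the task be $(t,\langle\dot A_\zeta\rangle)$. The sets
\[A'_\zeta=\{u\in T:\text{some }r\le p\text{ preserves }\tau_{\le\zeta}\text{ and forces }u\in\dot A_\zeta\}\]
form a uniform sequence. Take a large $\zeta$ that settles $(t,A'_\zeta)$. If $t$ has a predecessor $u\in A'_\zeta\cap N_{\zeta+1}$, take a witness $r\in N_{\zeta+1}$ for $u$. Otherwise $t\notin A'_\zeta$, and every $r\le p$ that preserves $\tau_{\le\zeta}$ forces $t\notin\dot A_\zeta$.
\end{proof}

Call $P$ \emph{$T$-closed} if for every good model $N\ni P$, each decreasing sequence in $P\cap N$ that meets all dense open sets in $N$ has a lower bound. All $\sigma$-closed posets are $T$-closed. If $E\in\J$ consists of limit ordinals, then so is the poset $\mathbb C(E)$ of closed bounded subsets of $\omega_1\setminus E$ under end-extension, because $\delta_N\notin E$.

\begin{lem}\label{closed}
Every $T$-closed poset is tower proper.
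\end{lem}

\begin{proof}
We use induction on the length $\alpha$. For $\alpha=0$, build a decreasing sequence $\langle p_n\rangle$ in $N_0$ that meets the dense open sets and attends to each task $(t,\dot A)$ as follows. If some extension of $p_n$ forces a predecessor of $t$ into $\dot A$, let $p_{n+1}\in N_0$ be one. If not, goodness applied to $\{u:\exists r\le p_n\ r\Vdash u\in\dot A\}$ shows that $p_n\Vdash t\notin\dot A$. Any lower bound is as required.

For $\alpha=\beta+1$, find an extension in $N_\alpha$ that preserves $\tau_{\le\beta}$, and apply the first case to $N_\alpha$.

For limit $\alpha$, build $\xi_n$ increasing to $\alpha$ and decreasing $p_n\in N_{\xi_n+1}$ preserving $\tau_{\le\xi_n}$. At step $n$ apply Lemma~\ref{settle} to $\tau_{(\xi_n,\alpha]}$, $p_n$ and the next task, each task being listed infinitely often. Take $\xi_{n+1}=\zeta$ so large that $N_\zeta$ contains the $n$th dense open set of $N_\alpha$, and extend $r$ into that set within $N_{\zeta+1}$. Again any lower bound works.
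\end{proof}

\subsection{Iterations}

From now on, models used with an iteration contain the iteration, a sequence of names for the witnesses of its iterands, and the stages under discussion.

\begin{thm}\label{iteration}
Let $\langle P_\gamma,\dot Q_\gamma:\gamma<\kappa\rangle$ be a countable support iteration in $V$ whose iterands are forced to be tower proper. For $\gamma_0\le\gamma\le\kappa$, the quotient $P_\gamma/G_{\gamma_0}$ is tower proper in $V[G_{\gamma_0}]$, and the required conditions can be chosen with support contained in the top model. In particular $P_\kappa$ is proper.
\end{thm}

\begin{proof}
We use induction on $\gamma$, and for fixed $\gamma$ induction on the length $\alpha$ of the tower, for all $\gamma_0$ at once. By Lemma~\ref{basic}(a) and the induction hypothesis, $P_{\gamma_0}$ is proper for $\gamma_0<\gamma$. So we may work in $W=V[G_{\gamma_0}]$ with the remaining iteration, and rename $\gamma_0$ as $0$. Let $\tau\in W$ be sound, with top $N$, and let $p\in P_\gamma\cap N_0$.

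If $\gamma=\beta+1$, apply the induction hypothesis to $P_\beta$, and then the tower properness of $Q_\beta$ to $\tau[G_\beta]$. So let $\gamma$ be a limit. If $\alpha$ is a successor, argue as in Lemma~\ref{closed}. There remain the cases where $\alpha$ is zero or a limit.

Take $0=\gamma_0<\gamma_1<\cdots$ cofinal in $N\cap\gamma$. List the dense open subsets of $P_\gamma$ in $N$ as $D_n$, and list the tasks, each infinitely often. We construct $q_n\in P_{\gamma_n}$, with support in $N$ and $q_{n+1}\res\gamma_n=q_n$, together with $P_{\gamma_n}$-names for $p_n$ and $\xi_n$, so that $q_n$ forces:
\begin{enumerate}[label=(\roman*)]
\item $G_{\gamma_n}$ is $N$-generic, $p_n\in P_\gamma\cap N$, and $p_n\res\gamma_n\in G_{\gamma_n}$;
\item $\gamma_n\in N_{\xi_n+1}$, $p_n\in N_{\xi_n+1}[G_{\gamma_n}]$, and $G_{\gamma_n}$ preserves $\tau_{(\xi_n,\alpha]}$;
\item $p_n$ forces in $P_\gamma/G_{\gamma_n}$ that $G_\gamma$ preserves $\tau_{\le\xi_n}$.
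\end{enumerate}
Begin with $p_0=p$ and $\xi_0=-1$. When $\alpha=0$ all $\xi_n$ are $-1$, and (iii) is vacuous.

For the next step work in $W[G_{\gamma_n}]$ with $q_n\in G_{\gamma_n}$. Put $R=P_\gamma/G_{\gamma_n}$ and $\tau'=\tau_{(\xi_n,\alpha]}[G_{\gamma_n}]$, a sound tower.

Suppose first that $\alpha$ is a limit. The $n$th task can be read as a task for $\tau'$ and $R$. By the induction on $\alpha$, Lemma~\ref{settle} applies to $\tau'$, $R$ and $p_n$. It gives $\zeta$ and $r\le p_n$ in $N_{\zeta+1}[G_{\gamma_n}]$. We take $\zeta$ above the $n$th term of a fixed sequence cofinal in $\alpha$, and with $D_n,\gamma_{n+1}\in N_\zeta$. Put $\xi_{n+1}=\zeta$, and take $p_{n+1}\le r$ in $D_n\cap R\cap N_{\zeta+1}[G_{\gamma_n}]$.

If instead $\alpha=0$, use the goodness of $N[G_{\gamma_n}]$ as in Lemma~\ref{closed} to find $p_{n+1}\le p_n$ in $D_n\cap R\cap N[G_{\gamma_n}]$ forcing that the $n$th task is done.

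In both cases $p_{n+1}\in N$ by (i). By the induction on $\gamma$, some extension of $p_{n+1}\res\gamma_{n+1}$ in $P_{\gamma_{n+1}}/G_{\gamma_n}$ preserves the part of $\tau'$ above $\xi_{n+1}$ and is generic for its top. Its support can be taken in $N[G_{\gamma_n}]$, hence in $N$. A name for this extension gives $q_{n+1}$. Clause (iii) persists by Lemma~\ref{basic}(c).

The condition $\bigcup_nq_n$ forces every $p_n$ into $G_\gamma$. It is therefore $N$-generic, preserves the proper initial segments of $\tau$, and takes care of all tasks.
\end{proof}

\subsection{The forcing notion}\label{poset}

\begin{defn}
A regular cardinal $\theta>\omega_1$ is \emph{flexible} if there is a witness $a\in H_\chi$ such that every sound tower $\tau$ with $\theta,a\in N_0$ has the following property. For all $\sigma$ of countable cofinality in some club of $\theta$, there is a sound refinement of $\tau$ whose top $K$ satisfies $\sup(K\cap\theta)=\sigma$.
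\end{defn}

\begin{defn}
A triple $(\theta,\I,S)$ is \emph{admissible} if $\I$ is a $P$-ideal on $\theta$, $S\subseteq\theta$, and one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item $S=\emptyset$, $\cf\theta>\omega$, and no final segment of $\theta$ is a countable union of sets orthogonal to~$\I$.
\item $\theta=\omega_1$, and $S\in\J$ is stationary and has no stationary subset orthogonal to $\I$.
\item $\theta$ is flexible, and $S$ is stationary and has no stationary subset orthogonal to $\I$.
\end{enumerate}
The poset $Q=Q(\I,S)$ consists of the pairs $p=(x_p,\X_p)$ such that $x_p\in\I$ contains all of its limit points that lie in $S$, and $\X_p$ is a countable family of subsets of $\I$, each admitting $x_p$. We put $q\le p$ if $x_q$ end-extends $x_p$ and $\X_q\supseteq\X_p$.
\end{defn}

Fix an admissible triple. Models are assumed to contain it and, in case (III), the witness. For a model $N$ put
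\[\sigma_N=\sup(N\cap\theta),\qquad s_N=S\cap\{\sigma_N\}.\]
A set $y$ \emph{bounds} $N$ if $z\subseteq^*y$ for all $z\in\I\cap N$. Some member of $\I$ does so.

A set $D\subseteq Q$ is \emph{large below} $p$ if there is $z\in\I$ such that for every $y\in\I$ with $z\subseteq^*y$ and $x_p\subseteq y$, some $r\le p$ in $D$ has $x_r\subseteq y$. Put
\[X(p,D)=\{y\in\I:x_p\subseteq y\text{, and no }r\le p\text{ in }D\text{ has }x_r\subseteq y\}.\]

\begin{lem}\label{Q}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $D$ is not large below $p$, then $X(p,D)$ admits $x_p$, and no $q\le p$ with $X(p,D)\in\X_q$ has an extension in $D$. In particular, dense sets are large below every condition.
\item If $p,D\in N$, $D$ is large below $p$, and $y\supseteq x_p$ bounds $N$, then some $r\le p$ in $D\cap N$ has $x_r\subseteq y$.
\item For $\beta<\theta$, the conditions $p$ such that $x_p$ has an element above $\beta$ are dense. If $S\ne\emptyset$, this element can be taken in $S$.
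\item Let $\langle p_n\rangle$ be a decreasing sequence in $Q\cap N$ meeting all dense open sets in $N$. Let $s_N\subseteq s\subseteq\{\sigma_N\}$ and $x=s\cup\bigcup_nx_{p_n}$. If $x\in\I$, and $\X\supseteq\bigcup_n\X_{p_n}$ is a countable family of sets admitting $x$, then $(x,\X)$ is a lower bound of the sequence.
\item Let $N$ be good and $p\in Q\cap N$. If $X$ admits $x_p$ and belongs to a family $\mathcal Y\in N$ of size at most $\aleph_1$, then $X$ admits $x_p\cup s_N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) To say that $D$ is not large is to say that $X(p,D)$ is cofinal. If $r\le q$, then $x_r$ is contained in a member of $X(p,D)$, so $r\notin D$.

(b) Take $z\in N$ as in the definition. The set $(z\cap y)\cup x_p$ belongs to $N$, since $z\cap y$ is cofinite in $z$. Apply elementarity to this set.

(c) By Lemma~\ref{admit}(b), the points above $x_p$ that cannot be added to $x_p$ lie in a countable union of orthogonal sets. Such a union covers no final segment of $\theta$ in case (I), and no final segment of $S$ in the other cases.

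(d) By (c), $\bigcup_nx_{p_n}$ is cofinal in $\sigma_N$. Its other limit points are limit points of some $x_{p_n}$.

(e) In cases (I) and (II), $s_N$ is empty; in (II) this is because $N$ is good. In case (III), consider the union of the sets $S\cap B(X',x_p)$, where $X'\in\mathcal Y$ admits $x_p$. It is a union of $\aleph_1$ nonstationary subsets of $\theta>\omega_1$, so it is nonstationary. It belongs to $N$, so it does not contain $\sigma_N$.
\end{proof}

Clause (e) is the point at which ordinals of cofinality greater than $\omega_1$ behave better than $\omega_1$.

\subsection{Guides}

Let $N$ be a good model. An \emph{agenda} for $N$ is a list $\langle w_n\rangle$ in which each dense open subset of $Q$ in $N$, each cofinal subset of $\I$ in $N$, and each task for $N$ occurs infinitely often. Write $D(u,\dot A)=\{r:r\Vdash u\in\dot A\}$. A decreasing sequence $\langle p_n\rangle$ in $Q\cap N$ is \emph{thorough} if
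\begin{itemize}
\item $p_{n+1}\in w_n$ whenever $w_n$ is a dense open set;
\item $p_{n+1}$ forces a predecessor of $t$ into $\dot A$ whenever $w_n=(t,\dot A)$ and $D(u,\dot A)$ is large below $p_n$ for some $u<_Tt$.
\end{itemize}
A \emph{candidate} is a function $c$ on $\omega\times(Q\cap N)$ whose values are subsets of $\theta\cap N$ that bound $N$. The sequence \emph{follows $c$ from $m$ on} if $x_{p_k}\setminus x_{p_n}\subseteq c(n,p_n)$ for all $k\ge n\ge m$. A candidate is a \emph{guide} if every thorough sequence that follows it from some point on has a lower bound forcing $N[G]$ to be good.

\begin{lem}\label{diagonal}
Given $p\in Q\cap N$ and candidates $c_i$ \textup($i<\omega$\textup), there is a thorough sequence with $p_0=p$ that follows each $c_i$ from $i$ on.
\end{lem}

\begin{proof}
At step $n$ use Lemma~\ref{Q}(a),(b) with $y=x_{p_n}\cup\bigcap_{i,m\le n}c_i(m,p_m)$.
\end{proof}

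This construction uses only the transitive collapse of $N$, the collapsed agenda and candidates, and the predecessors of the nodes in $T_{\delta_N}$.

\begin{lem}\label{guide}
If $y\in\I$ bounds the good model $N$, then there is a guide whose values are subsets of $y$. The lower bounds can be taken with first coordinate $s_N\cup\bigcup_nx_{p_n}$.
\end{lem}

\begin{proof}
For $p\in Q\cap N$ define $X_{n,p}$ as follows. If $w_n\in\X_p$, it is $w_n$. If $w_n=(t,\dot A)$ and $D(t,\dot A)$ is not large below $p$, it is $X(p,D(t,\dot A))$. Otherwise it is $\I$. Since $\{X(p,D(u,\dot A)):u\in T\}\in N$, Lemma~\ref{Q}(e) shows in each case that $X_{n,p}$ admits $x_p\cup s_N$. By Lemma~\ref{admit}(a), there is a cofinite $c(n,p)\subseteq y\cap N$ such that $X_{n,p}$ admits $x_p\cup s_N\cup c(n,p)$.

Let a thorough sequence follow $c$ from $m$ on, and put $x=s_N\cup\bigcup_nx_{p_n}$. Then $x\in\I$, and $X_{n,p_n}$ admits $x$ for all $n\ge m$. The family $\X=\{X_{n,p_n}:n\ge m\}$ includes every $\X_{p_k}$, so $q=(x,\X)$ is a lower bound.

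Given a task $(t,\dot A)$, take $n\ge m$ with $w_n=(t,\dot A)$. If $D(t,\dot A)$ is not large below $p_n$, then $q\Vdash t\notin\dot A$ by Lemma~\ref{Q}(a). If it is large, apply goodness to the set of $u$ such that $D(u,\dot A)$ is large below $p_n$. This set contains a predecessor of $t$, so $p_{n+1}$ forces that the task is done.
\end{proof}

The next lemma concerns all models, good or not.

\begin{lem}\label{proper}
$Q$ is proper. If $\theta=\omega_1$ and every set orthogonal to $\I$ is countable, then the generic set $\bigcup_{p\in G}x_p$ meets every stationary set of the ground model in a stationary set.
\end{lem}

\begin{proof}
Let $N$ be any model, and repeat the last two proofs with the tasks omitted. Goodness was then used only to show that each $X\in\X_p$ admits $x_p\cup s_N$, for $p\in Q\cap N$. This holds anyway, since $S\cap B(X,x_p)$ is a nonstationary set in $N$. Under the extra hypothesis $B(X,x_p)$ is countable, so we may use $\{\delta_N\}$ in place of $s_N$. Thus every condition in $N$ has an $N$-generic extension $q$ with $\delta_N\in x_q$. Now take $\delta_N$ in the given stationary set.
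\end{proof}

\subsection{Tower properness}

\begin{thm}\label{towerQ}
For every admissible triple, $Q(\I,S)$ is tower proper.
\end{thm}

\begin{proof}
We prove two statements by induction on $\alpha$, for all sound towers $\tau$ of length $\alpha$ and all $p\in Q\cap N_0$. Write $N$ for the top.
\begin{enumerate}[leftmargin=3.5em]
\item[(A$_\alpha$)] If $y\in\I$ bounds $N$ and $x_p\cup s_N\subseteq y$, then some $N$-generic $q\le p$ with $x_q\subseteq y$ preserves $\tau$.
\item[(B$_\alpha$)] The set of conditions that preserve $\tau$ is large below $p$.
\end{enumerate}
The theorem follows from the first. The second has the advantage of making no demand on $\sigma_N$.

\smallskip
\emph{\textup{(A$_\alpha$)} implies \textup{(B$_\alpha$)}.} If $s_N=\emptyset$, any $z\in\I$ that bounds $N$ witnesses largeness. Otherwise we are in case (III). Let $\Sigma$ be the set of all $\sigma_K$, where $K$ is the top of a sound refinement of $\tau$. By flexibility $\Sigma$ is stationary. If $\Sigma\not\subseteq S$, use a refinement with $s_K=\emptyset$ and Lemma~\ref{refine}.

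If $\Sigma\subseteq S$, then $\Sigma$ is not orthogonal to $\I$, so it has an infinite subset $b\in\I$. For each $\sigma\in b$ choose a sound refinement $\tau^\sigma$ whose top has supremum $\sigma$ in $\theta$. Take $z\in\I$ that contains $b$ and bounds all of these tops. Every $y\in\I$ with $z\subseteq^*y$ and $x_p\subseteq y$ contains some $\sigma\in b$. Apply (A$_\alpha$) to $\tau^\sigma$ and $y$, and then Lemma~\ref{refine}.

\smallskip
\emph{Proof of \textup{(A$_\alpha$)}.} For $\alpha=0$ use Lemmas~\ref{diagonal} and~\ref{guide}. For $\alpha=\beta+1$, (B$_\beta$) and Lemma~\ref{Q}(b) give $r\le p$ in $N$ that preserves $\tau_{\le\beta}$ and has $x_r\subseteq y$. Apply (A$_0$) to $N$ and $r$.

Let $\alpha$ be a limit. List the dense open sets in $N$ as $D_n$. List the tasks for $\tau$, and the cofinal subsets $Y_n$ of $\I$ in $N$, each infinitely often. We construct $\xi_n$ increasing to $\alpha$, decreasing $p_n\in N_{\xi_n+1}$ preserving $\tau_{\le\xi_n}$, and decreasing cofinite sets $y_n\subseteq y$ with $x_{p_n}\cup s_N\subseteq y_n$. We also set aside countably many subsets of $\I$, each of which admits some $y_n$. Begin with $\xi_0=-1$, $p_0=p$ and $y_0=y$.

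At step $n$, let the task be $(t,\langle\dot A_\zeta\rangle)$. For large $\zeta<\alpha$ and $u\in T$ put
\begin{align*}
D_{\zeta,u}&=\{r:r\text{ preserves }\tau_{(\xi_n,\zeta]}\text{ and forces }u\in\dot A_\zeta\},\\
A'_\zeta&=\{u\in T:D_{\zeta,u}\text{ is large below }p_n\}.
\end{align*}
The sequence $\langle A'_\zeta\rangle$ is uniform. Let $\xi_{n+1}=\zeta$ settle $(t,A'_\zeta)$, where $\zeta>\xi_n$ is as large as we wish and $D_n\in N_\zeta$.

\emph{Case 1\textup: $t$ has a predecessor $u\in A'_\zeta\cap N_{\zeta+1}$.} Put $y'=y_n$. Lemma~\ref{Q}(b) gives $r\le p_n$ in $D_{\zeta,u}\cap N_{\zeta+1}$ with $x_r\subseteq y'$.

\emph{Case 2\textup: $t\notin A'_\zeta$.} Set aside $X=X(p_n,D_{\zeta,t})$. It belongs to the family $\{X(p_n,D_{\zeta,u}):u\in T\}\in N$. By Lemmas~\ref{Q}(e) and~\ref{admit}(a), it admits a cofinite $y'\subseteq y_n$ containing $x_{p_n}\cup s_N$. By (B) for the shorter tower $\tau_{(\xi_n,\zeta]}$ and Lemma~\ref{Q}(b), some $r\le p_n$ in $N_{\zeta+1}$ preserves that tower and has $x_r\subseteq y'$.

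In both cases take $p_{n+1}\le r$ in $D_n\cap N_{\zeta+1}$ with $x_{p_{n+1}}\subseteq y'$. If $Y_n\in\X_{p_{n+1}}$, set $Y_n$ aside, and use the same two lemmas to find a cofinite $y_{n+1}\subseteq y'$ that contains $x_{p_{n+1}}\cup s_N$ and is admitted by $Y_n$. Otherwise put $y_{n+1}=y'$.

Let $x=s_N\cup\bigcup_nx_{p_n}$, and let $\X$ consist of the sets put aside. As $x\subseteq y_n$ for every $n$, Lemma~\ref{Q}(d) shows that $q=(x,\X)$ is a lower bound. It is $N$-generic and preserves each $\tau_{\le\xi_n}$. It also forces that $\xi_{n+1}$ settles the $n$th task. This is clear in Case~1. In Case~2, every extension of $q$ preserves $\tau_{(\xi_n,\zeta]}$ and lies outside $D_{\zeta,t}$, so $q\Vdash t\notin\dot A_\zeta$. Hence $q$ preserves $\tau$.
\end{proof}

\subsection{No new reals}

Call a countable support iteration in $V$ \emph{admissible} if each iterand is forced to be $T$-closed or to be the poset of a named admissible triple. Theorem~\ref{iteration} applies to such iterations, by Lemma~\ref{closed} and Theorem~\ref{towerQ}. An $(M,P)$-generic filter is a filter on $P\cap M$ meeting every dense set in $M$.

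\begin{lem}\label{nnr}
Fix an admissible iteration, a model $M$ of $V$, and $\gamma_0\le\gamma$ in $M$. There is $\alpha<\omega_1$ with the following property. Suppose that $g_0$ is an $(M,P_{\gamma_0})$-generic filter, $\tau\in V$ is a tower of length $\alpha$ with $M,g_0\in N_0$, and $p\in P_\gamma\cap M$ has $p\res\gamma_0\in g_0$. Then some $(M,P_\gamma)$-generic filter $g\supseteq g_0\cup\{p\}$ satisfies\textup:
\begin{itemize}
\item[$(\dagger)$] if $G_{\gamma_0}\supseteq g_0$ is generic over $V$ and preserves $\tau$, and $M[G_{\gamma_0}]$ is good, then some condition in $P_\gamma/G_{\gamma_0}$ forces that $g\subseteq G_\gamma$ and that $M[G_\gamma]$ is good.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $\gamma$, for all $M$ and $\gamma_0$; the case $\gamma=\gamma_0$ is trivial. Two remarks will be used. The conclusion is first order in $\Hh$, so $g$ can be found in any model containing the data. Also, the case $\gamma_0=0$ shows that every condition in $P_\gamma\cap M$ has an extension bounding an $(M,P_\gamma)$-generic filter, so that $P_\gamma$ adds no reals.

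\smallskip
\emph{Successor case, $\gamma=\beta+1$.} Add one level, with model $N$, to the length given for $(\gamma_0,\beta)$. The lower levels yield an $(M,P_\beta)$-generic filter $g'\in N$ containing $g_0$ and $p\res\beta$. For generic $G_\beta\supseteq g'$, the transitive collapse $\bar M$ of $M[G_\beta]$ depends only on $M$ and $g'$, and so does the image of each name in $M$. Thus $\bar M\in N$.

Suppose that $g'$ forces the iterand to be of the form $Q(\I,S)$. Fix an agenda for $\bar M$ in $N$, using the nodes of $T_{\delta_M}$ for its tasks. Let $\langle c_i\rangle$ list all candidates for $\bar M$ that belong to $N$. Lemma~\ref{diagonal}, carried out in $\bar M$, gives a thorough sequence that starts at the image of $p(\beta)$ and follows each $c_i$ from some point on. This sequence and $g'$ generate an $(M,P_\gamma)$-generic filter $g$.

Let $G_{\gamma_0}$ be as in $(\dagger)$. By induction some $r\in P_\beta/G_{\gamma_0}$ forces that $g'\subseteq G_\beta$ and that $M[G_\beta]$ is good. We may take $r\in N[G_{\gamma_0}]$. By Theorem~\ref{iteration}, $r$ has an extension forcing $\delta_{N[G_\beta]}=\delta_N$. Let $G_\beta$ contain this extension. By Lemma~\ref{guide} and elementarity, $N[G_\beta]$ contains a guide for $M[G_\beta]$ and our agenda. The collapse of this guide is hereditarily countable, so it lies in $V$, as $P_\beta$ adds no reals. By $\CH$, the model $N$ contains an enumeration of $H_{\aleph_1}^V$ in type $\omega_1$. Since $\delta_{N[G_\beta]}=\delta_N$, the collapsed guide lies in $N$, and so it is one of the $c_i$. Our sequence therefore has a lower bound that keeps $M$ good. This proves $(\dagger)$.

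If the iterand is $T$-closed, build the sequence in $\bar M$ as in the case $\alpha=0$ of Lemma~\ref{closed}. No guide is needed, and every lower bound keeps $M$ good.

\smallskip
\emph{Limit case.} Take $\gamma_0<\gamma_1<\cdots$ cofinal in $M\cap\gamma$, and let $\alpha_n$ be the length given for $(\gamma_n,\gamma_{n+1})$. Put $\beta_0=0$, $\beta_{n+1}=\beta_n+\alpha_n+1$ and $\alpha=\sup_n\beta_n$. The $n$th \emph{block} of $\tau$ consists of the levels in $[\beta_n,\beta_{n+1})$. List the dense open sets in $M$ as $D_n$ and the tasks for $M$ as $(t_n,\dot A_n)$.

We construct decreasing $p_n\in P_\gamma\cap M$, starting from $p$, and $(M,P_{\gamma_n})$-generic filters $g_n\in N_{\beta_n}$ with $p_n\res\gamma_n\in g_n$. If some $r\le p_n$ in $M$ with $r\res\gamma_n\in g_n$ forces a predecessor of $t_n$ into $\dot A_n$, choose such an $r$; otherwise put $r=p_n$. Take $p_{n+1}\le r$ in $D_n\cap M$ with $p_{n+1}\res\gamma_n\in g_n$. Obtain $g_{n+1}\in N_{\beta_{n+1}}$ from the induction hypothesis, applied to the $n$th block, $g_n$ and $p_{n+1}\res\gamma_{n+1}$. Let $g$ be generated by the $p_n$. By genericity it includes every $g_n$.

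Let $G_{\gamma_0}$ be as in $(\dagger)$. In $V[G_{\gamma_0}]$ we construct $q_n\in P_{\gamma_n}/G_{\gamma_0}$, with support in $N_\alpha[G_{\gamma_0}]$ and $q_{n+1}\res\gamma_n=q_n$. Each $q_n$ is to be $N_\alpha[G_{\gamma_0}]$-generic, and to force that $g_n\subseteq G_{\gamma_n}$, that $M[G_{\gamma_n}]$ is good, and that $G_{\gamma_n}$ preserves the levels of $\tau$ from $\beta_n$ on. Given $q_n$, work in $V[G_{\gamma_n}]$. The $n$th block is preserved, so some condition in $P_{\gamma_{n+1}}/G_{\gamma_n}$ forces $g_{n+1}\subseteq G_{\gamma_{n+1}}$ and keeps $M$ good. We may take it in $N_{\beta_{n+1}}[G_{\gamma_n}]$. Extend it by Theorem~\ref{iteration}, applied to the levels from $\beta_{n+1}$ on. A name for the result gives $q_{n+1}$.

The condition $\bigcup_nq_n$ forces $g\subseteq G_\gamma$. Let $G_\gamma$ contain it, and suppose that $t_n\in\dot A_n^{G_\gamma}$. Then $t_n$ belongs to the set
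\[\{u\in T:\exists r\le p_n\ (r\res\gamma_n\in G_{\gamma_n}\text{ and }r\Vdash u\in\dot A_n)\}\in M[G_{\gamma_n}].\]
By goodness, so does a predecessor of $t_n$, with a witness $r\in M[G_{\gamma_n}]\cap V=M$. Then $r\res\gamma_n\in g_n$, so $p_{n+1}$ forces a predecessor of $t_n$ into $\dot A_n$. Hence $M[G_\gamma]$ is good.
\end{proof}

\begin{cor}\label{summary}
An admissible iteration adds no $\omega$-sequences of ordinals, and it forces $\omega_1\notin\J$. In particular $T$ remains a nonspecial Aronszajn tree.
\end{cor}

\begin{proof}
Apply Lemma~\ref{nnr} with $\gamma_0=0$. If $M$ contains a name for a member of $\J$, the resulting condition forces that $\delta_M$ is not in it. A special tree, or a cofinal branch together with its twins, would put $\omega_1$ in $\J$.
\end{proof}

\subsection{Isomorphic models}

This subsection is used only for Theorem~\ref{C}.

\begin{lem}\label{cc}
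Consider an admissible iteration of length at most $\omega_2$ in which each iterand is either $Q(\I,\emptyset)$ for an ideal on $\omega_1$, or a $T$-closed poset contained in $H_{\aleph_1}$. Then the iteration has the $\aleph_2$-chain condition.
\end{lem}

\begin{proof}
Add trivial iterands to make the length $\omega_2$. Given $\aleph_2$ conditions, $\CH$ and the usual $\Delta$-system argument yield two of them, $p$ and $p'$, in models $M$ and $M'$ with the following properties. There is an isomorphism $h\colon M\to M'$ that fixes the iteration and $T$ and sends $p$ to $p'$. The set $\rho=M\cap M'\cap\omega_2$ is a proper initial segment of both $M\cap\omega_2$ and $M'\cap\omega_2$. Finally, if $\gamma^*=\min(M\cap\omega_2\setminus\rho)$, then $M\cap\omega_2\subseteq h(\gamma^*)$. Note that $\gamma^*$ is a limit ordinal, and that $h$ fixes the members of $\rho$ and of $M\cap H_{\aleph_1}$.

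For $\gamma\le\gamma^*$, Lemma~\ref{nnr} holds for $M$ and $M'$ simultaneously. Precisely, assume $M',h\in N_0$. In $(\dagger)$, assume also that $h[g_0]\subseteq G_{\gamma_0}$ and that $M'[G_{\gamma_0}]$ is good, and conclude also that the condition forces $h[g]\subseteq G_{h(\gamma)}$ and that $M'[G_{h(\gamma)}]$ is good. The filter $g$ is constructed exactly as before, and the verification changes in two places.

At a successor step we have $\beta\in\rho$, and $M[G_\beta]$ and $M'[G_\beta]$ have the same collapse $\bar M$. The collapsed guides of both models occur among the $c_i$, so both copies of the sequence have lower bounds that keep their models good. For $Q(\I,\emptyset)$ these bounds have the same first coordinate, and we take the union of their second coordinates. For a $T$-closed poset contained in $H_{\aleph_1}$ the two copies are equal.

At a limit step the supports of $p_n$ and $h(p_n)$ both lie in $M\cap\gamma$, so $\bigcup_nq_n$ forces both into the generic filter. The last paragraph of the proof applies to $M'$, $h(p_n)$ and $h(\dot A_n)$, since $h$ fixes the predecessors of $t_n$.

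Taking $\gamma_0=0$ and $\gamma=\gamma^*$, we obtain $q\in P_{\gamma^*}$ extending both $p\res\gamma^*$ and $p'\res h(\gamma^*)$. The remaining parts of $p$ and $p'$ have disjoint supports, so adjoining them to $q$ gives a common extension.
\end{proof}

\section{The models}

Let $\kappa$ be supercompact. By standard preliminary forcing we may assume that $\GCH$ holds and that the tree $T$ exists. Put $\chi=(2^\kappa)^+$. By Laver's theorem \cite{Lav} there is $\ell\colon\kappa\to V_\kappa$ such that for every set $z$ and every $\lambda$, some $\lambda$-supercompactness embedding $j\colon V\to V^*$ with critical point $\kappa$ has $j(\ell)(\kappa)=z$.

We define two admissible iterations of length $\kappa$. At a limit stage $\gamma$ of the \emph{first iteration}, force with $Q(\I,S)$ if $\ell(\gamma)$ is a $P_\gamma$-name whose value is an admissible triple $(\theta,\I,S)$. If its value is a set $E\in\J$ of limit ordinals, force with $\mathbb C(E)$. In all other cases, and at successor stages, force with the $\sigma$-closed collapse of $|\gamma|+\aleph_1$ to $\aleph_1$. The \emph{second iteration} is defined in the same way, with the clause on $\mathbb C(E)$ omitted.

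Let $P_\kappa$ be either one, and let $G$ be generic. The iterands have size less than $\kappa$, so $P_\kappa$ has size $\kappa$ and the $\kappa$-chain condition. By Corollary~\ref{summary}, $V[G]$ satisfies $\kappa=\aleph_2$ and $\GCH$, and $T$ is a nonspecial Aronszajn tree there.

For $j$ as above, $j(P_\kappa)$ is an admissible iteration in $V^*$ with initial segment $P_\kappa$. If $H\supseteq G$ is generic for it, then $j$ extends to $j\colon V[G]\to V^*[H]$. Moreover $V^*[G]$ is closed under $\lambda$-sequences in $V[G]$. In $V^*$ and its extensions, models and towers refer to $j(\chi)$ and to the predicate for $V^*$.

\subsection{End-extending towers}

\begin{lem}\label{flexible}
If $\theta\ge\kappa$ is regular and $j$ is a $\lambda$-supercompactness embedding with $\lambda\ge2^\theta$, then $\theta$ is flexible in $V^*[G]$.
\end{lem}

\begin{proof}
Work in $V^*[G]$. For a model $N\ni\theta$ and a finite sequence $\vec\eta\in\theta^k$, put
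\[N^{\vec\eta}=\{f(\vec\eta):f\in N\text{ is a function on }\theta^k\}.\]
This is a model containing $N$ and $\vec\eta$, because $N$ contains choice functions on $\theta^k$ for all formulas. For a tower $\tau$, let $\tau^{\vec\eta}$ have models $N_\xi^{\vec\eta}$ and labels $(\tau_\xi,\vec\eta)$. It is a tower, since $\tau^{\vec\eta}_{\le\xi}$ is definable from $\tau_{\le\xi}$ and $\vec\eta$.

Let $\mathcal F$ be the set of functions from $\theta$ to $\mathcal P(\omega_1)$. It is the same in $V[G]$ and $V^*[G]$, and it includes the functions into $\omega_1$ and into $\mathcal P(T)$. Put $\eta^*=\sup j[\theta]<j(\theta)$. The map
\[\pi(f)=j(f)(\eta^*)\qquad(f\in\mathcal F)\]
belongs to $V^*[H]$, because each $f$ has a name in $H_{\theta^+}^V$ and $j\res H^V_{\theta^+}\in V^*$. Let $\dot\pi\in H_{j(\chi)}$ be a name for it in the quotient $R=j(P_\kappa)/G$. By Theorem~\ref{iteration}, $R$ is tower proper. Our witness $a$ consists of $\dot\pi$, $R$ and a witness for $R$.

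\smallskip
\emph{Step 1. If $\tau$ is sound, $\theta,a\in N_0$ and $\nu<\theta$, then $\tau^\eta$ is a sound refinement of $\tau$ for some $\eta\in[\nu,\theta)$.}

It suffices that $\eta$ meet the following requirements.
\begin{enumerate}[label=(\roman*)]
\item $f(\eta)<\delta_\xi$ for each $f\colon\theta\to\omega_1$ in $N_\xi$.
\item For each $f\colon\theta\to\mathcal P(T)$ in $N_\xi$, every node in $f(\eta)\cap T_{\delta_\xi}$ has a predecessor in $f(\eta)$.
\item For each limit $\beta$, each $t\in T_{\delta_\beta}$ and each sequence of functions $f_\zeta\colon\theta\to\mathcal P(T)$ uniform for $\tau$ at $\beta$, cofinally many $\zeta<\beta$ settle $(t,f_\zeta(\eta))$.
\end{enumerate}
Indeed, a uniform sequence of subsets of $T$ for $\tau^\eta$ has the form $\Phi(f(\eta),\tau^\eta_{\le\zeta})$ with $f\in N_\beta$. It equals $\langle f_\zeta(\eta)\rangle$, where the functions $f_\zeta(i)=\Phi(f(i),\tau^i_{\le\zeta})\cap T$ form a uniform sequence for $\tau$.

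These requirements make up a countable list $L$ whose parameters are countable ordinals, members of $\mathcal F$, and countable sequences of members of $\mathcal F$. So $j(L)$ is obtained by applying $j$ to each member of $\mathcal F$ occurring in it. Choose $H$ so that it preserves $\tau$. Then $\pi\in N_0[H]$. If $f\in\mathcal F\cap N_\xi$, then $\pi(f)\in N_\xi[H]$. If $\langle f_\zeta\rangle$ is uniform for $\tau$, then $\langle\pi(f_\zeta)\rangle$ is uniform for $\tau[H]$. Since $\tau[H]$ is sound and has the same ordinals $\delta_\xi$, it follows that $\eta^*$ meets all requirements in $j(L)$. Also $j(\nu)<\eta^*<j(\theta)$. By elementarity, some $\eta\in[\nu,\theta)$ meets those in $L$. This is absolute between $V[G]$ and $V^*[G]$.

\smallskip
\emph{Step 2.} Let $\tau$ be sound of length $\alpha$, with $\theta,a\in N_0$. Club many $\sigma<\theta$ have the form $Z\cap\theta$, where $Z$ is an elementary submodel of a large $H_\mu$ containing $\Hh$, $\tau$ and $\theta$. Take such a $\sigma\ge\omega_1$ of countable cofinality. Applying Step~1 repeatedly inside $Z$, choose $\eta_0<\eta_1<\cdots$ cofinal in $\sigma$ so that, with $\vec\eta_k=(\eta_0,\dots,\eta_{k-1})$, each $\tau^{\vec\eta_k}$ is a sound refinement of $\tau$. Here we use that $(\tau^{\vec\eta})^\eta$ and $\tau^{\vec\eta^\frown\eta}$ differ only by an inessential change of labels. The model
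\[K=\bigcup_kN_\alpha^{\vec\eta_k}\]
is contained in $Z$ and contains every $\eta_k$, so $\sup(K\cap\theta)=\sigma$. It remains to put $K$ at the top of a sound refinement.

If $\alpha$ is not a limit, use $\tau^\emptyset$ with its top replaced by $K$. This works because $K$ is an increasing union of good models with the same $\delta_\alpha$.

If $\alpha$ is a limit, we choose $-1=\xi_{-1}<\xi_0<\xi_1<\cdots$ cofinal in $\alpha$. We let $\tau'$ agree with $\tau^{\vec\eta_k}$ on $(\xi_{k-1},\xi_k]$, and give it the top level $(K,(\tau_\alpha,\emptyset))$. This is a tower refining $\tau$, and it is sound below $\alpha$ by Lemma~\ref{basic}(c).

To make it sound at $\alpha$, list the triples $(t,\Phi,b)$ with $t\in T_{\delta_\alpha}$ and $b\in K$, each infinitely often, so that the $k$th has $b\in N_\alpha^{\vec\eta_k}$. When $\xi_{k-1}$ has been chosen, let $\upsilon$ be the tower that agrees with $\tau'$ up to $\xi_{k-1}$ and with $\tau^{\vec\eta_k}$ above it. This tower is sound. So for the $k$th triple, some $\zeta>\xi_{k-1}$ settles $(t,\Phi(b,\upsilon_{\le\zeta})\cap T)$. Choose $\xi_k\ge\zeta$. Then $\tau'_{\le\zeta}=\upsilon_{\le\zeta}$, so $\zeta$ settles the same pair for $\tau'$.
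\end{proof}

\subsection{Proofs of the theorems}

\begin{lem}\label{reflect}
After either iteration, $V[G]$ satisfies $\pid$. It satisfies $\pc(S)$ whenever $S$ is stationary in an ordinal of cofinality greater than $\omega_1$, and whenever $S\subseteq\omega_1$ is stationary and belongs to $\J$.
\end{lem}

\begin{proof}
Suppose that the second alternative fails for $\I$. For $\pid$, restrict $\I$ to the least $\theta$ that is not a countable union of orthogonal sets, and put $S=\emptyset$; then (I) holds. For $\pc(S)$, Lemma~\ref{regular} allows us to assume that $\theta$ is regular. Choose $j$ with $\lambda\ge2^{\theta+\kappa}$ such that $j(\ell)(\kappa)$ names $(\theta,\I,S)$. This triple is admissible in $V^*[G]$, by closure and, if $\theta>\omega_1$ and $S\ne\emptyset$, by Lemma~\ref{flexible}. So stage $\kappa$ of $j(P_\kappa)$ forces with $Q(\I,S)$.

Let $x$ be the generic set. Put $C=x$ if $S=\emptyset$, and $C=x\cap S$ otherwise. By Lemma~\ref{Q}(c), $C$ is cofinal in $\theta$. Its proper initial segments belong to $\I$, and $\theta$ has uncountable cofinality in $V^*[H]$ by Corollary~\ref{summary}. Hence $C$ has order type $\omega_1$. Since $j(b)=j[b]$ for $b\in\I$, the set $j[C]\in V^*[H]$ is locally in $j(\I)$.

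Suppose that $S\ne\emptyset$, so that $j[C]\subseteq j(S)$. Each limit point $\beta<\theta$ of $C$ has countable cofinality in $V[G]$, so $j(\beta)=\sup j[C\cap\beta]$. If $j(\beta)\in j(S)$, then $\beta\in S$, and therefore $\beta\in C$. Thus $j[C]$ becomes relatively closed in $j(S)$ once we add its supremum, if that lies in $j(S)$. Adding one point leaves it locally in $j(\I)$.

In all cases the first alternative holds in $V^*[H]$ for $j(\I)$. By elementarity it holds in $V[G]$ for $\I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Use the first iteration. Clauses (a) and (b) have been proved. Let $A\in V[G]$ be an antichain of $T$, and let $E$ be the set of limit ordinals in $\hgt[A]$. Choose $j$ so that $j(\ell)(\kappa)$ names $E$. Then $j(E)=E$ is nonstationary in $V^*[H]$, so $E$ is nonstationary in $V[G]$. Hence $T$ is almost Suslin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
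Use the second iteration. By Lemma~\ref{proper} all of its iterands are proper. We claim that in $V[G]$ every stationary $E\subseteq\omega_1$ has a stationary subset in $\J$.

Choose $t_\alpha\in T_\alpha$ for $\alpha<\omega_1$, and choose $j$ so that $j(\ell)(\kappa)$ names $(\omega_1,\I(\vec t),\emptyset)$. This triple is admissible by Lemma~\ref{tree}. The set $x$ added at stage $\kappa$ belongs to $\J$ by the same lemma, and $x\cap E$ is stationary by Lemma~\ref{proper}. The rest of $j(P_\kappa)$ is proper, so $x\cap E$ remains stationary in $V^*[H]$. The claim follows by elementarity.

So there is a maximal antichain of stationary subsets of $\omega_1$ contained in $\J$. By Lemmas~\ref{reflect} and~\ref{regular}, it gives $\ps$ at all ordinals of cofinality $\omega_1$. For $\cf\theta>\omega_1$ the antichain $\{\theta\}$ works.

Finally, if $T$ is special on the stationary set $S$, then $S\in\J$, so $\pc(S)$ holds. The converse is Proposition~\ref{limits}(a).
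\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Start in $L$, with $\chi=(2^{\aleph_2})^+$. Construct an admissible iteration of length $\omega_2$ whose iterands are of the forms $Q(\I,\emptyset)$, with $\I$ on $\omega_1$, and $\mathbb C(E)$. By Lemma~\ref{cc} and induction, each initial segment has the $\aleph_2$-chain condition, has a dense subset of size at most $\aleph_2$, and forces $\GCH$. No reals are added, so each $P$-ideal on $\omega_1$ in the final model has size $\aleph_1$ and appears at an intermediate stage. So does each antichain of $T$.

By the usual bookkeeping we can treat each of these objects at a later stage. If $\omega_1$ is not a countable union of sets orthogonal to $\I$ in the final model, then $(\omega_1,\I,\emptyset)$ is admissible at that stage, and $Q(\I,\emptyset)$ adds an uncountable set locally in $\I$. For an antichain $A$, we force with $\mathbb C(E)$, where $E$ is the set of limit ordinals in $\hgt[A]$. By Corollary~\ref{summary}, $T$ remains Aronszajn.
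\end{proof}

\section{Limits imposed by Aronszajn trees}\label{sharp}

We finish by verifying the claims of sharpness. Parts (a) and (b) below use the arguments of \cite{HirR} and \cite[\S5]{Hir07}.

\begin{prop}\label{limits}
Let $U$ be an Aronszajn tree.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S\subseteq\omega_1$ is stationary and $\pc(S)$ holds, then $U$ is special on $S$. Hence $\pc_\theta$, for any one $\theta$ of cofinality $\omega_1$, implies that $U$ is special.
\item $\ps$ implies that $U$ has an antichain meeting stationarily many levels.
\item $\pid_{\omega_1}$ implies that the restriction of $U$ to some uncountable set of levels is special.
\end{enumerate}
\end{prop}

\begin{proof}
List each level as $U_\alpha=\{u^n_\alpha:n<\omega\}$, allowing repetitions, and put $\I_n=\I(\vec u^{\,n})$. By Lemma~\ref{tree} no uncountable set is orthogonal to $\I_n$.

(a) There are clubs $C_n$ with $S\cap C_n$ locally in $\I_n$. By Lemma~\ref{tree}, the restriction of $U$ to $S\cap\bigcap_nC_n$ is special. For the second claim use Lemma~\ref{regular} and the standard fact that an $\omega_1$-tree special on a club is special.

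(b) Some stationary set is locally in $\I_0$. One of the countably many antichains given by Lemma~\ref{tree} meets stationarily many levels.

(c) The proof of Lemma~\ref{tree}, with pairs $(w,n)$ listed in place of nodes, shows that $\I=\bigcap_n\I_n$ is a $P$-ideal. Given an uncountable $E$, use $\pid_{\omega_1}$ to find uncountable sets $E\supseteq E_0\supseteq E_1\supseteq\cdots$ with $E_n$ locally in $\I_n$. Choosing distinct points $\alpha_n\in E_n$ gives an infinite subset of $E$ in $\I$. So no uncountable set is orthogonal to $\I$, and some uncountable set $C$ is locally in $\I$. The restriction of $U$ to $C$ is special by Lemma~\ref{tree}.
\end{proof}

\begin{cor}
Relative to a supercompact cardinal, $\GCH$, $\pid$ and the existence of a nonspecial Aronszajn tree are consistent with the statement that, for all $\theta$ of uncountable cofinality,
\[\pc_\theta\text{ holds}\iff\cf\theta>\omega_1.\]
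In no model with a nonspecial Aronszajn tree does $\pc_\theta$ hold for an ordinal $\theta$ of cofinality $\omega_1$.
\end{cor}

\end{document}
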